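\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathcal E}
\newcommand{\Lat}{\mathcal L}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Restriction of toral eigenfunctions]
{Sharp restriction estimates for toral eigenfunctions in codimension of order $\sqrt d$}
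\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp estimate $\|e_\la\|_{L^2(\Sigma)}\ls\la^{m/2-1}\|e_\la\|_{L^2(\T^d)}$ for toral eigenfunctions on every compact smooth submanifold $\Sigma$ of codimension $m\ge\sqrt{10d}+5$. In this range it confirms a conjecture of Huang--Zhang, with no $\eps$ loss. Zhang--Zhu had proved the conjecture for $m\ge(d+3)/2$. The estimate extends to spectral clusters of width $1/\la$ on every flat torus. The proof combines a bound for the Schr\"odinger propagator along lattice orbits with a count of resonant times.
\end{abstract}

\maketitle

\section{Introduction}

Let $e_\la$ be a Laplace eigenfunction of frequency $\la\ge1$ on a closed Riemannian manifold $M$ of dimension $d$. Let $\Sigma\subset M$ be a compact smooth submanifold of dimension $k\ge1$ and codimension $m=d-k$. For $m\ge3$, the restriction theorem of Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu} gives
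\begin{equation}\label{eq:BGT}
\|e_\la\|_{L^2(\Sigma)}\ls\la^{\frac{m-1}2}\|e_\la\|_{L^2(M)},
\end{equation}
and this exponent is attained on the round sphere.

Better bounds are expected on the torus $\T^d=\R^d/\Z^d$, where
\[
e_\la(x)=\sum_{\xi\in\E_\la}a_\xi e^{2\pi i\xi\cdot x},\qquad
\E_\la=\{\xi\in\Z^d:|\xi|=\la\}.
\]
For real-analytic hypersurfaces, Bourgain--Rudnick \cite{BR} conjectured a bound independent of $\la$, and proved it for curved hypersurfaces when $d=2,3$. Demeter \cite{Dem} treated the paraboloid in $\T^4$. Gao--Zhang--Zhang \cite{GZZ} then obtained the uniform bound for all smooth hypersurfaces of nonvanishing Gauss--Kronecker curvature, and a polylogarithmic bound for hyperplanes. Trace inequalities for more general measures are studied in \cite{BGSZ}. In higher codimension the expected estimate is the following.

\begin{conjecture}[Huang--Zhang \cite{HZ}]\label{conj}
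If $d\ge3$ and $\Sigma\subset\T^d$ is a compact smooth submanifold of codimension $m\ge2$, then for every $\eps>0$,
\[
\|e_\la\|_{L^2(\Sigma)}\ls_\eps\la^{\frac m2-1+\eps}\|e_\la\|_{L^2(\T^d)}.
\]
\end{conjecture}

Huang--Zhang verified this for rational totally geodesic submanifolds. The closest earlier result to ours is due to Zhang--Zhu \cite[Theorem 1.3]{ZZ}, who proved the conjecture when $d\ge5$ and $m\ge(d+3)/2$. They apply Schur's test to the kernel of the spectral projector, using the approximation of Magyar--Stein--Wainger \cite{MSW} and Magyar \cite{Mag}. The error term $\la^{(d-1)/2+\eps}$ in that approximation confines the argument to $m>d/2$. For totally geodesic submanifolds with $m\ge4$ and $d\ge2m-1$, they obtain the exponent $\frac m2-\frac34+2^{-m-1}$.

Our main result lowers the required codimension from order $d$ to order $\sqrt d$, and removes the factor $\la^\eps$. It makes no assumption on the curvature or the position of $\Sigma$.

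\begin{theorem}\label{thm1}
Let $\Sigma\subset\T^d$ be a compact smooth submanifold, possibly with boundary, of dimension $k\ge1$ and codimension
\begin{equation}\label{eq:range}
m\ge\sqrt{10d}+5.
\end{equation}

\emph{(i)} Every eigenfunction with $\la\ge1$ satisfies
\[
\|e_\la\|_{L^2(\Sigma)}\ls\la^{\frac m2-1}\|e_\la\|_{L^2(\T^d)}.
\]

\emph{(ii)} For $2\le p\le\infty$ and every $\la\ge1$ with $\la^2\in\N$,
\[
\sup_{e_\la\ne0}\frac{\|e_\la\|_{L^p(\Sigma)}}{\|e_\la\|_{L^2(\T^d)}}
\approx\la^{\frac{d-2}2-\frac kp}.
\]
\end{theorem}

The range \eqref{eq:range} is strictly larger than that of \cite{ZZ} for every $d\ge60$. For instance, when $d=1000$ it begins at $m=105$ rather than $m=502$. The two results together give a statement valid in all dimensions.

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds whenever $m\ge4\sqrt d$.
\end{corollary}

We do not settle the conjecture in smaller codimension. Section \ref{sec6} explains where the method stops.

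The proof uses no arithmetic property of the lattice, and we carry it out on an arbitrary flat torus. Let $\Lat\subset\R^d$ be a lattice of covolume one, with dual lattice $\Lat^*$, and put $\T=\R^d/\Lat$. Let $\Pi_\la$ be the orthogonal projection in $L^2(\T)$ onto the frequencies $\xi\in\Lat^*$ with $\bigl||\xi|^2-\la^2\bigr|\le1$.

\begin{theorem}\label{thm2}
If $\Sigma\subset\T$ is a compact smooth submanifold whose codimension satisfies \eqref{eq:range}, then for all real $\la\ge1$,
\[
\|\Pi_\la f\|_{L^2(\Sigma)}\ls\la^{\frac m2-1}\|f\|_{L^2(\T)}.
\]
\end{theorem}

We majorize $\Pi_\la$ by a time average of the Schr\"odinger propagator $U(t)$, and cut time into intervals of length about $1/\la$. One interval can already contribute the full conjectured bound, so we must show that most intervals contribute much less.

Suppose that $g$ is supported within $1/K$ of $\Sigma$. Along an orbit $h\mapsto x+th$, $h\in\Lat^*$, the function $U(t)g$ has the modulus of the Fourier coefficients of a distribution supported near $\Sigma$. It therefore puts only a fraction $K^{-m}$ of its local mass on a unit slab parallel to a tangent plane of $\Sigma$. So $U(t)g$ can concentrate near $\Sigma$ only at points whose orbit returns to $\Sigma$ through many slabs. We show that this forces the number of returns at time $t$, counted with a coarser tolerance, to be much larger than the number at nearby times. There are only $O(K^d)$ vectors $h$ with $|h|\ls K$, so growth by a large multiple of $K^{d/J}$ cannot occur $J$ times in succession. This leaves each point with $O(K^{J+1})$ resonant intervals, while all other times gain about $K^{-(m-d/J)/2}$. Taking $J\approx\sqrt{d/2}$ leads to \eqref{eq:range}.

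Several ingredients have precedents. The use of dispersion on time intervals of length $1/\la$ follows Burq--G\'erard--Tzvetkov \cite{BGT04}. Controlling the set of times at which the propagator is large is in the spirit of Bentkus--G\"otze \cite{BG}, and our return count plays a role similar to the height functions of Eskin--Margulis--Mozes \cite{EMM}. The principle that frequent returns to a submanifold are compensated by a gain in mass appears, for a different family of translations, in \cite[Section 3.6]{GZZ}.

\subsection{Paper structure}
Section \ref{sec2} contains the lower bound, a reduction to an estimate on a thin tube, and the short time estimates. Section \ref{sec3} defines the resonant times and counts them. Section \ref{sec4} estimates the contribution of an interval that contains none. Section \ref{sec5} sums over the intervals and proves the results above. Section \ref{sec6} discusses smaller codimensions.

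\subsection{Notation}
We write $A\ls B$ if $A\le CB$ with $C$ depending only on $d$, $\Lat$, $\Sigma$ and fixed cutoff functions, and $A\approx B$ if also $B\ls A$. Put
\[
\ee(s)=e^{2\pi is},\qquad D=(2\pi i)^{-1}\nabla,\qquad
\tau_zf=f(\cdot+z),\qquad N=\lceil\la\rceil+1.
\]
Unlabelled norms are $L^2(\T)$ norms or operator norms on $L^2(\T)$. A quantity is \emph{negligible} if it is $O_A(N^{-A})$ for every $A$. The upper bounds are trivial for bounded $\la$, so in proving them we assume that $N$ is large.

\section{Preliminaries}\label{sec2}

\subsection{Lower bounds}
For $d\ge5$ and $\la^2\in\N$, the classical formula for sums of squares gives $\#\E_\la\approx\la^{d-2}$; see \cite{Gro}.

\begin{proposition}\label{prop:lower}
Let $d\ge5$, and let $\Sigma\subset\T^d$ be a compact smooth submanifold of dimension $k$. For $\la^2\in\N$ and $2\le p\le\infty$, some eigenfunction $e_\la\neq0$ satisfies
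\[
\|e_\la\|_{L^p(\Sigma)}\gs\la^{\frac{d-2}2-\frac kp}\|e_\la\|_{L^2(\T^d)}.
\]
\end{proposition}

\begin{proof}
Fix $x_0\in\Sigma$ and take $e_\la(x)=\sum_{\xi\in\E_\la}\ee(\xi\cdot(x-x_0))$. Its $L^2$ norm is $(\#\E_\la)^{1/2}$. On the ball $|x-x_0|\le1/(10\la)$ we have $|e_\la|\ge\frac12\#\E_\la$, and this ball meets $\Sigma$ in a set of measure $\gs\la^{-k}$.
\end{proof}

\subsection{Reduction to a tube}
We cover $\Sigma$ by finitely many small pieces of graphs. After a translation, each piece is the image in $\T$ of
\[
\Gamma=\{\gamma(y):|y|\le r\},\qquad\gamma(y)=O(y,\phi(y)).
\]
Here $O$ is an orthogonal matrix, $r\le1/100$ is small compared with the shortest nonzero vector of $\Lat$, and $\phi\in C_0^\infty(\R^k;\R^m)$ satisfies $\phi(0)=0$ and $\|D\phi\|\le1/10$ on $\R^k$. We denote the image in $\T$ by $\Gamma$ as well. For $x\in\R^d$ write $O^Tx=(x',x'')\in\R^k\times\R^m$, and set
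\[
F(x)=x''-\phi(x').
\]
Then $F$ vanishes on the graph, is $2$-Lipschitz, and has bounded second derivatives.

Let $\Gamma_\delta$ be the closed $\delta$-neighborhood of $\Gamma$ in $\T$. For $\delta\le r$, its points have the form
\begin{equation}\label{eq:coord}
\gamma(y)+O(0,z),\qquad|y|\le2r,\quad|z|\le2\delta,
\end{equation}
and this change of variables preserves measure. Throughout we put
\[
X=\Gamma_{1/N}.
\]
Our main task is the following estimate, which is proved in Section \ref{sec5}.

\begin{proposition}\label{prop:tube}
Suppose that an integer $J\ge3$ satisfies
\begin{equation}\label{eq:J}
m\ge2J+\frac dJ+\frac dm+5.
\end{equation}
Then $\|\one_X\Pi_\la\|\ls N^{-1}$.
\end{proposition}

We fix such a $J$ from now on. In particular $m\ge3$.

\subsection{Short time estimates}
Let $U(t)=\ee(t|D|^2/2)$. Expanding $|\xi+h|^2$ gives the Galilean identity
\begin{equation}\label{eq:gal}
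U(t)\bigl[\ee(h\cdot\,)g\bigr](x)=\ee\bigl(h\cdot x+t|h|^2/2\bigr)\,(U(t)g)(x+th),
\qquad h\in\Lat^*.
\end{equation}
We also use H\"ormander's theorem \cite{Hor}: if $\Phi$ is real and smooth, $b\in C_0^\infty(\R^k\times\R^k)$, and $\det\partial_y\partial_{\tilde y}\Phi\ne0$ on the support of $b$, then the operator with kernel $\ee(\Phi(y,\tilde y)/s)b(y,\tilde y)$ has norm $O(|s|^{k/2})$ on $L^2(\R^k)$.

\begin{lemma}\label{lem:short}
Let $\psi\in C_0^\infty(\R^d)$ be supported in $|\xi|\le2$.

\emph{(i)} Let $1\le K\le N^{1/2}$ and $|s|\le1/(NK)$. If $E,E'\subset\T$ are at distance at least $4/K$, then $\|\one_EU(s)\psi(D/N)\one_{E'}\|$ is negligible.

\emph{(ii)} For $|s|\le1/N$, uniformly in $w\in\R^d$,
\[
\|\one_X\tau_wU(s)\psi(D/N)\one_X\|\ls(1+N^2|s|)^{-m/2}.
\]
Each constant depends on $\psi$ only through finitely many of its derivatives.
\end{lemma}

\begin{proof}
By Poisson summation, $U(s)\psi(D/N)$ has kernel $\sum_{l\in\Lat}\mathcal K_s(x-\tilde x+l)$, where
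\[
\mathcal K_s(x)=\int_{\R^d}\ee(x\cdot\xi+s|\xi|^2/2)\psi(\xi/N)\,d\xi.
\]
Integration by parts gives $|\mathcal K_s(x)|\ls_AN^d(N|x|)^{-A}$ for $|x|\ge4N|s|$. This proves (i).

In (ii) we may assume that $|s|\ge N^{-2}$. We lift $X$ by \eqref{eq:coord}. The terms with $|w+l|\ge10$ have negligible sum, and $O(1)$ terms remain. The function $\mathcal K_s$ is the convolution of a function of bounded $L^1$ norm with $|s|^{-d/2}\ee(-|x|^2/2s)$. It therefore suffices to bound, uniformly in $w'\in\R^d$, the operator on $L^2(X)$ with kernel
\[
|s|^{-d/2}\ee(-|x-\tilde x+w'|^2/2s).
\]
Use the coordinates $(y,z)$ for $x$ and $(\tilde y,\tilde z)$ for $\tilde x$, and fix $z,\tilde z$. Up to unimodular factors that depend on only one of $y,\tilde y$, the kernel is
\[
|s|^{-d/2}\ee\bigl((y\cdot\tilde y+\phi(y)\cdot\phi(\tilde y))/s\bigr).
\]
The mixed Hessian $I+D\phi(y)^TD\phi(\tilde y)$ is invertible, so this operator has norm $O(|s|^{-m/2})$. Integration over $|z|,|\tilde z|\le2/N$ contributes a factor $O(N^{-m})$.
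\end{proof}

\section{Slabs and resonant times}\label{sec3}

In this section and the next, $K$ is an integer with $K_0\le K\le N^{1/2}$. Here $K_0$ is a large integer depending only on $d$, $J$, $\Lat$ and $r$.

\subsection{The propagator along an orbit}
A \emph{slab} is a set of the form
\[
S=\{h\in\Lat^*:|dF(x)h-c|\le1\},\qquad x\in\R^d,\quad c\in\R^m.
\]
It consists of the lattice points near an affine $k$-plane parallel to a tangent plane of the graph. If $S$ is a slab and $p\in\Lat^*$, then $p-S$ is also a slab.

\begin{lemma}\label{lem:slab}
If $S$ is a slab and $w\in L^2(\T)$ is supported in $\Gamma_\delta$ with $\delta\le r$, then
\[
\sum_{h\in S}|\widehat w(h)|^2\ls\delta^m\|w\|^2.
\]
\end{lemma}

\begin{proof}
Choose a nonnegative $\omega\in C_0^\infty(\R^k)$ equal to one on $|y|\le2r$. If $h$ is a difference of two elements of $S$, then $|h''|\le|h'|/10+2$. Hence, for $|h|\ge10$,
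\[
|\nabla_y(h\cdot\gamma(y))|=|h'+D\phi(y)^Th''|\gs|h|.
\]
Integration by parts gives $\bigl|\int\ee(h\cdot\gamma(y))\omega(y)\,dy\bigr|\ls(1+|h|)^{-d-1}$ for all such differences. We apply Schur's test for each fixed $z$ in \eqref{eq:coord}, and then integrate in $z$. This yields
\[
\int_{\Gamma_\delta}\Bigl|\sum_{h\in S}c_h\ee(h\cdot x)\Bigr|^2dx\ls\delta^m\sum_{h\in S}|c_h|^2,
\]
which is the dual form of the lemma.
\end{proof}

The next lemma converts a covering of orbits by slabs into an operator bound.

\begin{lemma}\label{lem:orbit}
Let $t\in\R$, let $A\subset\T$ be measurable, and put
\[
A_x=\{h\in\Lat^*:|h|\le K/2,\ x+th\in A\}.
\]
Suppose that for every $x\in\T$ there are finitely many slabs $S_i$ and numbers $c_i\ge0$ with
\[
\one_{A_x}\le\sum_ic_i\one_{S_i},\qquad\sum_ic_i\le W.
\]
Then $\|\one_AU(t)\one_{\Gamma_{20/K}}\|^2\ls WK^{-m}$.
\end{lemma}

\begin{proof}
By approximation, it suffices to estimate $\one_Au$ when $u=U(t)g$ and $g$ is smooth and supported in $\Gamma_{21/K}$. For fixed $x$, consider the distribution
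\[
\nu_x(\varphi)=U(t)[\varphi g](x),\qquad\varphi\in C^\infty(\T).
\]
It is supported in $\Gamma_{21/K}$, and \eqref{eq:gal} gives $|\widehat{\nu_x}(-h)|=|u(x+th)|$.

Choose an even, nonnegative $\eta\in C_0^\infty(\R^d)$ of integral one, supported in $|x|\le1/10$. Then $\widehat\eta\ge1/2$ on the unit ball. The function $w_x=\nu_x*K^d\eta(K\cdot)$ is smooth and supported in $\Gamma_{22/K}$, and
\[
|\widehat{w_x}(-h)|=|\widehat\eta(h/K)|\,|u(x+th)|.
\]
Apply Lemma \ref{lem:slab} to $w_x$ and each $-S_i$, and use Parseval's identity. We obtain
\[
\sum_{|h|\le K/2}\one_A(x+th)|u(x+th)|^2
\ls WK^{-m}\sum_{h\in\Lat^*}|\widehat\eta(h/K)|^2|u(x+th)|^2.
\]
Now integrate over $x\in\T$. The left side becomes comparable to $K^d\|\one_Au\|^2$. The right side is $O(WK^{d-m}\|g\|^2)$, since $U(t)$ is unitary.
\end{proof}

The geometric fact we need is that few lines through a given point pass very close to $\Gamma$. For $x\in\T$, let
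\[
\mathcal V(x)=\bigl\{v\in\Lat^*:|v|\le JK,\ \ x+\beta v\in\Gamma_{|\beta|}\text{ for some }0<|\beta|\le K^{-2}\bigr\}.
\]

\begin{lemma}\label{lem:lines}
For every $x\in\T$, the set $\mathcal V(x)$ is covered by $O(K)$ slabs.
\end{lemma}

\begin{proof}
We may assume that $\mathcal V(x)$ is nonempty. Then $x$ has a unique lift within $O(1/K)$ of $\Gamma\subset\R^d$. If $v\in\mathcal V(x)$ with parameter $\beta$, this lift satisfies $|F(x+\beta v)|\le2|\beta|$. By Taylor's formula,
\[
|F(x)+\beta\,dF(x)v|\ls|\beta|+\beta^2K^2\ls|\beta|.
\]
Thus $dF(x)v$ lies within $O(1)$ of $\R F(x)$, which is a line or a point independent of $v$ and $\beta$. Also $|dF(x)v|\le2JK$. So the vectors $dF(x)v$ lie in $O(K)$ unit balls.
\end{proof}

\subsection{Resonant times}
For $0\le j\le J$, define the return count
\[
\mathcal N_j(x,t,\delta)=\#\{v\in\Lat^*:|v|\le jK,\ x+tv\in\Gamma_\delta\}.
\]
It is nondecreasing in $\delta$ and even in $t$. Put $T=C_1K^{d/J}$, with the constant $C_1$ so large that
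\begin{equation}\label{eq:top}
\mathcal N_J(x,t,\delta)<T^J\qquad\text{for all }x,t,\delta.
\end{equation}

\begin{definition}\label{def:res}
Let $t$ be rational and $0\le j\le J-1$. We denote by $G_{t,j}$ the set of $x\in\T$ for which there is a rational $t'$, with $0<\beta:=|t'-t|\le K^{-2}$, such that
\begin{equation}\label{eq:reg}
\mathcal N_j(x,t',\beta)\ge T^j\qquad\text{and}\qquad
\mathcal N_{j+1}(x,t,JK\beta)<T^{j+1}.
\end{equation}
Put $G_t=\bigcup_jG_{t,j}$. We say that $t$ is \emph{$K$-resonant} for $x$ if $x\notin G_t$.
\end{definition}

Rational times are used only to make the sets below Borel. Note that $G_{-t}=G_t$. Set
\[
\theta=m-1-\frac dJ>0.
\]

\begin{proposition}\label{prop:gain}
For every rational $t$,
\[
\|\one_{G_t}U(\pm t)\one_{\Gamma_{20/K}}\|^2\ls K^{-\theta}.
\]
\end{proposition}

\begin{proof}
It suffices to treat the plus sign, with one set $A=G_{t,j}$ in place of $G_t$. We check the hypothesis of Lemma \ref{lem:orbit} with $W=O(TK)$. This is enough, since $TK\cdot K^{-m}\approx K^{-\theta}$.

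Fix $x$ such that $A_x$ is nonempty. For each $h\in A_x$, choose $t_h$ and $\beta_h=|t_h-t|$ so that \eqref{eq:reg} holds at the point $x+th$. Let $\mathcal R_h$ be the set counted by $\mathcal N_j(x+th,t_h,\beta_h)$, so that $\#\mathcal R_h\ge T^j$. Choose $h_0\in A_x$ with $\beta_{h_0}$ maximal, and put
\[
\mathcal P=\bigcup_{h\in A_x}(h+\mathcal R_h).
\]
If $v\in\mathcal R_h$ and $p=h+v$, then
\begin{equation}\label{eq:key}
(x+tp)+(t_h-t)v=(x+th)+t_hv\in\Gamma_{\beta_h}.
\end{equation}
We draw two conclusions from \eqref{eq:key}.

First, $x+tp$ lies within $(jK+1)\beta_h\le JK\beta_{h_0}$ of $\Gamma$, and $|p-h_0|\le(j+1)K$. So $p-h_0$ is one of the vectors counted by $\mathcal N_{j+1}(x+th_0,t,JK\beta_{h_0})$. The second inequality in \eqref{eq:reg} gives
\[
\#\mathcal P<T^{j+1}.
\]

Second, $v\in\mathcal V(x+tp)$, that is, $h\in p-\mathcal V(x+tp)$. For each $h\in A_x$ this holds for all $p\in h+\mathcal R_h$, hence for at least $T^j$ elements of $\mathcal P$. Therefore
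\[
\one_{A_x}\le T^{-j}\sum_{p\in\mathcal P}\one_{p-\mathcal V(x+tp)}.
\]
By Lemma \ref{lem:lines}, each set on the right is covered by $O(K)$ slabs. The total weight is $O(T^{-j}\cdot T^{j+1}\cdot K)=O(TK)$, as required.
\end{proof}

We now show that a point of $X$ has few resonant times. For integers $a$ with $|a|<N$, put
\[
I_a=\Bigl[\frac{a-1}N,\frac{a+1}N\Bigr]\subset[-1,1].
\]

\begin{proposition}\label{prop:count}
For each $x\in X$, at most $O(K^{J+1})$ of the intervals $I_a$ contain a time that is $K$-resonant for $x$.
\end{proposition}

\begin{proof}
Call a sequence $t_1,\dots,t_i$ of $K$-resonant times for $x$ an \emph{$i$-chain} if the numbers $\beta_1=1/N$ and $\beta_l=|t_l-t_{l-1}|$ satisfy
\[
JK\beta_{l-1}\le\beta_l\le K^{-2},\qquad2\le l\le i.
\]

\noindent\textbf{Step 1.} There is no $J$-chain. Indeed, we claim that every $i$-chain with $i\le J$ satisfies
\begin{equation}\label{eq:growth}
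\mathcal N_i(x,t_i,JK\beta_i)\ge T^i.
\end{equation}
For $i=1$, take $t'=t_1+1/N$. Since $x\in X$, we have $\mathcal N_0(x,t',\beta_1)=1$. Also $\beta_1\le K^{-2}$ and $x\notin G_{t_1,0}$. So the second inequality in \eqref{eq:reg} fails, which is \eqref{eq:growth}.

For $i\ge2$, monotonicity and induction give
\[
\mathcal N_{i-1}(x,t_{i-1},\beta_i)\ge\mathcal N_{i-1}(x,t_{i-1},JK\beta_{i-1})\ge T^{i-1}.
\]
Since $x\notin G_{t_i,i-1}$, the choice $t'=t_{i-1}$ in \eqref{eq:reg} now forces \eqref{eq:growth}. This proves the claim. For $i=J$ it would contradict \eqref{eq:top}.

\smallskip
\noindent\textbf{Step 2.} Let $\mathcal T$ be a set of $K$-resonant times for $x$, of diameter $\Delta\le K^{-2}$, that contains no $i$-chain, where $i\ge2$. We show by induction that $\mathcal T$ is covered by $(3JK)^{i-2}$ intervals of length $JK/N$.

If $i=2$, any two points of $\mathcal T$ are at distance less than $JK/N$, so one interval suffices. Let $i\ge3$ and $\Delta>0$. Split $\mathcal T$ into $3JK$ parts of diameter at most $\Delta/(3JK)$. Suppose that one part contains an $(i-1)$-chain. Then $JK\beta_{i-1}\le\Delta/3$. Some $t_i\in\mathcal T$ is at distance at least $\Delta/3$ from $t_{i-1}$, and appending it gives an $i$-chain in $\mathcal T$. This is impossible, so the induction hypothesis applies to every part.

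\smallskip
Finally, cut $[-1,1]$ into $2K^2$ intervals of length $K^{-2}$, and apply Step 2 with $i=J$ in each. The resonant times in $[-1,1]$ are covered by $O(K^J)$ intervals of length $JK/N$. Each of these meets $O(K)$ of the $I_a$.
\end{proof}

\section{Time averages of the propagator}\label{sec4}

Fix a real $\chi\in C_0^\infty(\R^d)$ that is supported in $|\xi|\le2$ and equals one on $|\xi|\le1$. Put
\[
\chi_N=\chi(D/N),\qquad V(t)=\ee(-\la^2t/2)U(t),
\]
and
\[
\Theta=N\int_0^{1/N}V(s)\chi_N\,ds,\qquad
\Theta_K=N\int_0^{1/(NK)}V(s)\chi_N\,ds.
\]
We expand $\one_X\Theta^*\Theta\one_X$ and $\one_X\Theta_K^*\Theta_K\one_X$ as double integrals and apply Lemma \ref{lem:short}(ii). Since $\int_\R(1+N^2|s|)^{-m/2}ds\ls N^{-2}$, this gives
\begin{equation}\label{eq:ls}
\|\Theta\one_X\|^2\ls\frac1N,\qquad\|\Theta_K\one_X\|^2\ls\frac1{NK}.
\end{equation}
The first bound is a form of \eqref{eq:BGT}. The next proposition shows that this gain and the gain from Proposition \ref{prop:gain} can be used at the same time. Define
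\[
\sigma=\frac\theta2-\frac12-\frac{k+2\theta}{2m}.
\]
Since $\theta<m$, we have $k+2\theta<d+m$. Hence \eqref{eq:J} implies
\begin{equation}\label{eq:sigma}
\sigma>\frac12\Bigl(m-3-\frac dJ-\frac dm\Bigr)\ge J+1.
\end{equation}

\begin{proposition}\label{prop:interval}
Let $f,g\in L^2(\T)$ vanish outside $X$. Suppose that $f$ also vanishes at every $x$ for which $I_a$ contains a $K$-resonant time. Then
\[
|\langle V(\pm a/N)\Theta f,\Theta g\rangle|\ls N^{-1}K^{-\sigma}\|f\|\|g\|.
\]
\end{proposition}

\begin{proof}
Normalize $\|f\|=\|g\|=1$. Choose a smooth $0\le Q\le1$ that equals one on $\Gamma_{5/K}$, is supported in $\Gamma_{10/K}$, and satisfies $|\partial^\alpha Q|\ls_\alpha K^{|\alpha|}$. By Lemma \ref{lem:short}(i), $\|(1-Q)\Theta_Kg\|$ is negligible. Moreover,
\[
\Theta=\sum_{b=0}^{K-1}V\Bigl(\frac b{NK}\Bigr)\Theta_K.
\]
Using this for $\Theta g$, together with \eqref{eq:ls}, we obtain up to a negligible error
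\begin{equation}\label{eq:split}
|\langle V(\pm a/N)\Theta f,\Theta g\rangle|
\ls\Bigl(\frac KN\Bigr)^{1/2}\max_t\|QV(t)\Theta f\|,
\end{equation}
where $t$ runs over the numbers $\pm a/N-b/(NK)$. Fix such a $t$ and write
\[
\|QV(t)\Theta f\|^2=N^2\int_0^{1/N}\!\!\int_0^{1/N}H(s,s')\,ds\,ds',
\]
\[
H(s,s')=\langle QV(t+s)\chi_Nf,\,QV(t+s')\chi_Nf\rangle.
\]
We bound $H$ in two ways.

For the first bound, note that $t+s\in\pm I_a$. If $t+s$ is rational, then $f$ vanishes outside $G_{t+s}$. The adjoint of Proposition \ref{prop:gain} gives
\[
\|\one_{\Gamma_{20/K}}U(t+s)f\|\ls K^{-\theta/2},
\]
and this extends to all $s\in[0,1/N]$ by continuity. By Lemma \ref{lem:short}(i), the operator $Q\chi_N(1-\one_{\Gamma_{20/K}})$ is negligible. Since $\chi_N$ commutes with $V$, we conclude that
\begin{equation}\label{eq:H1}
|H(s,s')|\ls K^{-\theta}.
\end{equation}

For the second bound, expand $Q^2=\sum_{h\in\Lat^*}q_h\ee(h\cdot x)$. The support of $Q$ has measure $O(K^{-m})$, so Cauchy--Schwarz and Parseval's identity give
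\[
\sum_h|q_h|\ls K^{d/2}\Bigl(\sum_h(1+|h|/K)^{2d}|q_h|^2\Bigr)^{1/2}\ls K^{k/2}.
\]
By \eqref{eq:gal}, the operator $\chi_NV(-t-s')\,\ee(h\cdot x)\,V(t+s)\chi_N$ equals, up to a constant of modulus one,
\[
\ee(h\cdot x)\,\tau_{-(t+s')h}\,U(s-s')\,\psi_h(D/N),\qquad
\psi_h(\xi)=\chi(\xi+h/N)\chi(\xi).
\]
The functions $\psi_h$ are supported in $|\xi|\le2$, and their derivatives are bounded uniformly in $h$. Multiplication by $\ee(h\cdot x)$ commutes with $\one_X$. Thus Lemma \ref{lem:short}(ii), summed over $h$, gives
\begin{equation}\label{eq:H2}
|H(s,s')|\ls K^{k/2}(N^2|s-s'|)^{-m/2}.
\end{equation}

The bounds \eqref{eq:H1} and \eqref{eq:H2} agree when $N^2|s-s'|=K^{(k+2\theta)/m}$. We use the first below this threshold and the second above it. Since $m\ge3$,
\[
\|QV(t)\Theta f\|^2\ls N^{-1}K^{-\theta+(k+2\theta)/m}.
\]
Inserting this in \eqref{eq:split} completes the proof.
\end{proof}

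\section{Proof of the main results}\label{sec5}

\begin{proof}[Proof of Proposition \ref{prop:tube}]
Consider the Fourier multiplier operator
\[
\mathcal M=\frac1N\sum_{|a|<N}\Bigl(1-\frac{|a|}N\Bigr)\Theta^*V(a/N)\Theta.
\]
With $\nu=|\xi|^2-\la^2$, the formula for the Fej\'er kernel shows that its symbol is
\[
\Bigl(\frac{\sin(\pi\nu/2)}{N\sin(\pi\nu/2N)}\Bigr)^2\,
\Bigl|\int_0^1\ee\Bigl(\frac{s\nu}{2N}\Bigr)ds\Bigr|^2\chi(\xi/N)^2.
\]
This is nonnegative, and it is at least $(2/\pi)^4$ when $|\nu|\le1$. Hence $\|\Pi_\la f\|^2\ls\langle\mathcal Mf,f\rangle$. By duality, it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{|a|<N}|\langle V(a/N)\Theta f,\Theta f\rangle|\ls N^{-1}\|f\|^2
\end{equation}
for all $f$ vanishing outside $X$.

Put $K_i=2^iK_0$, and let $i_*$ be the first index with $K_{i_*}^{J+1}\ge N$. As $J\ge3$ and $N$ is large, $K_{i_*}\le N^{1/2}$. For each $a$ we partition $X$ as follows. If $0\le i\le i_*$, let $X_{a,i}$ be the set of $x\in X$ for which $i$ is the smallest index such that $I_a$ contains a $K_i$-resonant time for $x$. Let $X_{a,i_*+1}$ be the rest of $X$. Write $f_{a,i}=\one_{X_{a,i}}f$. Then
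\begin{equation}\label{eq:overlap}
\sum_{|a|<N}\|f_{a,i}\|^2\ls K_i^{J+1}\|f\|^2,\qquad0\le i\le i_*+1.
\end{equation}
For $i\le i_*$ this follows from Proposition \ref{prop:count}. For $i=i_*+1$ it holds because there are fewer than $2N$ values of $a$.

Given $i$ and $i'$, put $l=\max(i,i')$. We claim that
\begin{equation}\label{eq:pair}
|\langle V(a/N)\Theta f_{a,i},\Theta f_{a,i'}\rangle|
\ls N^{-1}K_l^{-\sigma}\|f_{a,i}\|\|f_{a,i'}\|.
\end{equation}
If $l=0$, this follows from \eqref{eq:ls}, because $K_0$ is a constant. If $l\ge1$, then $I_a$ contains no $K_{l-1}$-resonant time for any point of $X_{a,l}$. When $l=i$, we apply Proposition \ref{prop:interval} with $K=K_{l-1}$ and the plus sign. When $l=i'$, we take the complex conjugate and apply it with the minus sign. This proves \eqref{eq:pair}.

Now sum \eqref{eq:pair} in $a$, using Cauchy--Schwarz and \eqref{eq:overlap}. There are $2l+1$ pairs $(i,i')$ with a given maximum $l$. So the left side of \eqref{eq:goal} is
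\[
\ls N^{-1}\|f\|^2\sum_{l\ge0}(2l+1)K_l^{J+1-\sigma}.
\]
The series converges by \eqref{eq:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first check that \eqref{eq:range} implies \eqref{eq:J}. Since $m\le d$, the condition \eqref{eq:range} forces $d\ge19$. Let $J$ be an integer nearest to $\sqrt{d/2}$. Then $J\ge3$, and
\[
2J+\frac dJ=\sqrt{8d}+\frac{2(J-\sqrt{d/2})^2}J\le\sqrt{8d}+\frac16,
\qquad
\frac dm\le\frac d{\sqrt{10d}+5}\le\sqrt{\frac d{10}}-\frac14.
\]
As $\sqrt8+1/\sqrt{10}<\sqrt{10}$, the inequality \eqref{eq:J} follows.

Let $u=\Pi_\la f$. The Sobolev inequality on a ball of radius $1/N$ gives
\[
|u(x)|^2\ls N^d\sum_{|\alpha|\le d}\int_{B(x,1/N)}|N^{-|\alpha|}\partial^\alpha u|^2.
\]
We integrate over $x\in\Gamma$. A ball of radius $1/N$ meets $\Gamma$ in a set of measure $O(N^{-k})$, so
\[
\|u\|_{L^2(\Gamma)}^2\ls N^m\sum_{|\alpha|\le d}\|\one_XN^{-|\alpha|}\partial^\alpha u\|^2.
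\]
Each $N^{-|\alpha|}\partial^\alpha u$ lies in the range of $\Pi_\la$ and has norm $O(\|f\|)$. By Proposition \ref{prop:tube}, the right side is $O(N^{m-2}\|f\|^2)$. It remains to sum over the finitely many pieces $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (i) is Theorem \ref{thm2} with $\Lat=\Z^d$ and $f=e_\la$. By Cauchy--Schwarz,
\[
\|e_\la\|_{L^\infty}\le(\#\E_\la)^{1/2}\|e_\la\|\ls\la^{\frac{d-2}2}\|e_\la\|.
\]
The upper bound in (ii) follows from this, part (i) and H\"older's inequality. The lower bound is Proposition \ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $d\ge36$, then $4\sqrt d\ge\sqrt{10d}+5$, and Theorem \ref{thm1} applies. If $d\le35$, then $4\sqrt d\le m\le d$ forces $d\ge16$ and $m\ge(d+3)/2$. This case is \cite[Theorem 1.3(ii)]{ZZ}.
\end{proof}

\section{Further discussion of smaller codimensions}\label{sec6}

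The full Conjecture \ref{conj} is not proved here, and we do not obtain a range $m\ge m_0$ with $m_0$ independent of $d$. The following heuristic, which is not used above, suggests that the order $\sqrt d$ is the limit of our method.

To prove \eqref{eq:goal} as we did, a typical interval $I_a$ must gain a factor $N^{-1}$ over the bound given by \eqref{eq:ls}. Lemma \ref{lem:orbit} gains at most $K^{-m/2}$, so we need $K\ge N^{2/m}$. For typical $x$ and $t$, the set $\{h\in\Lat^*:x+th\in X\}$ should resemble a random set of density $N^{-m}$, whose mean spacing is $N^{m/d}$. When $m^2$ is much smaller than $d$, this spacing is far below $N^{2/m}$. The set is then too dense to be covered by few slabs in a ball of radius $K$. Reaching smaller codimensions seems to require more information about $U(t)g$ than the slab bound of Lemma \ref{lem:slab}.

\end{document}
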